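# The Generic Warp Factor in Generalized Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the warp factor of a flat brane world for almost all boundary data, with any number of bulk scalars and a $\phi R$ coupling of any size. If the volume of field space grows at most exponentially, the bulk ends in a curvature singularity at finite distance, whatever the potential. If it grows polynomially and the potential is bounded from above, the warp factor vanishes as the $1/4$ power of the distance, up to a logarithm which cannot be removed. Exponential and Brans-Dicke hierarchies are therefore exceptional, and we bound their measure independently of the potential. The same arguments give generic kinetic dominance before inflation.

## 1 Introduction

The ratio of the weak scale to the Planck scale may be a redshift in an extra dimension. Randall and Sundrum (RS) [1] obtained it from an exponential warp factor between two branes (RS I), and showed that a single brane localizes gravity (RS II). Stabilizing RS I calls for a bulk scalar [2,3], and quantum corrections then couple this scalar to the curvature.

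Kim [4] studied such generalized gravities through special solutions. He found that the exponential hierarchy survives a small correction $\varepsilon\phi^2R$, at first order in $\varepsilon$, and that Brans-Dicke theory turns it into a power law. From the analogy with inflation he argued that singularities are inevitable in RS II. This leaves open which law a general solution follows in a general theory.

Later work answers this under restrictions. For one scalar, avoiding the singularity requires tuning [5], and singular flows have been classified for exponential asymptotics of the potential [6]. The closest results are cosmological. Foster [7] proved that almost every solution starts kinetically dominated, for one scalar with a nonnegative potential whose logarithmic slope tends smoothly to a subcritical limit. Handley et al. [8] allow general potentials, but assume a single field whose velocity stays away from zero. Ringström [9] treats anisotropic models with one scalar and an exponentially bounded potential.

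In this paper we allow $n$ scalars and a curved field space, and the potential may be arbitrarily steep or oscillating. Let $e^A$ be the Einstein frame warp factor and $s$ the distance to the end of the bulk. We show the following.

1. For every potential, almost every solution is singular at finite distance, provided the volume of field space grows at most exponentially. This covers every polynomial coupling $f(\phi)R$.
2. For volume growth of degree $q$ and a potential bounded from above, almost every solution obeys $c\,s|\ln s|^{-q/n-\delta}\le e^{4A}\le Cs$. The power of the logarithm is optimal in flat field space.
3. In the model of [4], for every $\varepsilon$ and every scalar mass, $e^{4A}/s$ has a positive limit on an open dense set of full measure.
4. For polynomial volume growth, the data with first Kaluza-Klein (KK) mass below $M$ have measure at most $CM^{4n}|\ln M|^{q/2}$, with $C$ independent of the potential.

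The canonical measure and its change along the flow are known in cosmology [10,11]. The new step is to compare this change with the volume that a solution can reach. All results concern the classical two-derivative theory, and we do not re-examine radion stability.

## 2 Framework

We work on the $Z_2$ symmetric line with the Einstein frame action

$$S=\int d^5x\sqrt{-g}\Big\{\tfrac12R-\tfrac12G_{ab}\,\partial\phi^a\!\cdot\partial\phi^b-V(\phi)\Big\}-\int d^4x\sqrt{-g_4}\,V_b(\phi).$$

The field space is a connected, complete Riemannian manifold of dimension $n$, and all functions are smooth. We write $\rho(\phi)$ for the distance from a base point and $v(r)$ for the volume of the ball $\rho\le r$.

Take $ds^2=e^{2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2$ with $A(0)=0$, and set $H=-A'$ and $p_a=G_{ab}\phi^{b\prime}$. For $y>0$ the field equations are [3]

$$6H^2=\tfrac12|p|^2-V,\qquad 3H'=|p|^2,\qquad D_yp=4Hp+\nabla V,\tag{1}$$

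and the jump conditions are

$$6H(0)=V_b,\qquad 2p(0)=\nabla V_b .\tag{2}$$

The brane has positive tension, so $H_0=H(0)>0$. Since $H$ never decreases, $\int_0 e^{2A}dy\le1/(2H_0)$, and gravity is always localized.

A solution is fixed by a point of the phase space

$$\mathcal P=\{(\phi,p):\ \tfrac12|p|^2>V\},$$

and each point satisfies (2) for some $V_b$. "Almost every" refers to the Liouville measure $d\mu=d^n\phi\,d^np$ on $\mathcal P$. Any other measure with a positive density has the same null sets.

We use $N=-A$ as the time and denote $d/dN$ by a dot. With $H(\phi,p)$ given by the first equation of (1), the flow is

$$\dot\phi^a=\frac{\partial(12H)}{\partial p_a},\qquad \dot p_a=-\frac{\partial(12H)}{\partial\phi^a}+4p_a .\tag{3}$$

Its divergence is $4n$, so a time $t$ multiplies $\mu$ by exactly $e^{4nt}$. Defining $Q=He^{-4N}$, we also get from (1)

$$|\dot\phi|^2=3\frac{\dot H}{H},\qquad \frac{\dot Q}{Q}=\frac{2V}{3H^2}.\tag{4}$$

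The first relation and the Cauchy-Schwarz inequality give

$$\rho(N)\le\rho(0)+\sqrt{3N\ln(H/H_0)} .\tag{5}$$

If $H$ stays bounded on a finite range of $N$, then $\phi$ is bounded by (5) and $p$ by (1), so the solution continues. It can therefore stop at finite $N$ only if $H\to\infty$. In that case we put $H=\infty$ afterwards.

Let $K$ be the set of data with $\rho(0)\le r_0$ and $H_0\ge k>0$. Countably many such sets cover $\mathcal P$. For $N\ge1$ and $h\ge k$, let $E\subset K$ be the data with $H(N)\le h$.

By (5), these solutions stay in the ball of radius $r=r_0+\sqrt{3N\ln(h/k)}$ up to time $N$. Their momenta need not be small at a given time, since $V$ may be large and positive. However, $|p|^2=3H\dot H$ gives

$$\int_{N-1}^N|p|^2dt\le\tfrac32h^2 .$$

Each of them thus spends at least half of the interval $[N-1,N]$ in the set $\Sigma=\{\rho\le r,\ |p|^2\le3h^2\}$. This set has measure $\omega_n(\sqrt3h)^nv(r)$, where $\omega_n$ is the volume of the unit ball. The data which lie in $\Sigma$ at time $t$ have measure at most $e^{-4nt}\mu(\Sigma)$. Integrating over $t$ gives $\frac12\mu(E)\le e^{-4n(N-1)}\mu(\Sigma)$, that is,

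$$\boxed{\ \mu\{x\in K:\ H(N)\le h\}\ \le\ C_n\,\big(he^{-4N}\big)^n\ v\Big(r_0+\sqrt{3N\ln(h/k)}\Big)\ }\tag{6}$$

with $C_n=2\omega_n3^{n/2}e^{4n}$. The potential does not appear on the right side.

## 3 Generic warp factor

### 3.1 Arbitrary potential

Suppose that $\sigma=\limsup_{r\to\infty}r^{-1}\ln v(r)$ is finite. Define $\beta_*\in(0,4]$ by

$$n\beta_*+\sigma\sqrt{3\beta_*}=4n .\tag{7}$$

Given $0<\beta<\beta_*$, choose $\sigma'>\sigma$ with $n\beta+\sigma'\sqrt{3\beta}<4n$. For $h=ke^{\beta N}$, the right side of (6) is at most

$$C\exp\big[(n\beta+\sigma'\sqrt{3\beta}-4n)N\big].$$

This is summable over integer $N$. By the Borel-Cantelli lemma, almost every solution in $K$ has $H(N)>ke^{\beta N}$ at all large integers. Since $H$ is monotonic, $H\ge ce^{\beta N}$ for all $N$.

The remaining distance $s=\int_N^\infty dt/H$ is then at most $Ce^{-\beta N}$. The square of the Riemann tensor, $16(H^2-H')^2+24H^4$, diverges as $s\to0$.

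**Result 1.** *If $\sigma<\infty$, then for every $V$ almost every solution has $\liminf N^{-1}\ln H\ge\beta_*$. It ends in a curvature singularity at finite distance, and $e^A\ge c\,s^{1/\beta}$ for each $0<\beta<\beta_*$. If $\sigma=0$, then $\beta_*=4$.*

### 3.2 Potential bounded from above

Now assume polynomial growth,

$$v(r)\le C(1+r)^q .\tag{8}$$

Flat field space has $q=n$, and a field space of finite volume has $q=0$. Insert $h=\theta N^{-q/n}e^{4N}$ in (6), with $0<\theta\le1$. If $h<k$ the set is empty, and otherwise the radius is at most $CN$. Hence

$$\mu\{x\in K:\ Q(N)\le\theta N^{-q/n}\}\le C\theta^n\qquad(N\ge1).\tag{9}$$

Consider a solution which obeys Result 1 and along which $V\le V_+$ for some $V_+\ge0$. By (4) it exists for all $N$, and the positive part of $\dot Q/Q$ is integrable. So $Q$ has a finite limit, and $Q(N_2)\le C_0Q(N_1)$ whenever $N_2\ge N_1$.

For $\delta>0$, apply (9) with $N=2^j$ and $\theta=j^{-1/n-\delta}$. The bounds are summable, so almost every solution has $Q(2^j)>2^{-jq/n}j^{-1/n-\delta}$ for large $j$. For $2^{j-1}\le N\le2^j$ we use $Q(N)\ge Q(2^j)/C_0$.

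Fatou's lemma and (9) also show that the data with $\limsup N^{q/n}Q<\theta$ have measure at most $C\theta^n$, and we can let $\theta\to0$. Finally, $s=\int_N^\infty e^{-4t}dt/Q$ converts bounds on $Q$ into bounds on the warp factor.

**Result 2.** *Assume (8). For almost every solution along which $V$ is bounded from above, for every $\delta>0$ and large $N$,*

$$\frac{c}{N^{q/n}(\ln N)^{1/n+\delta}}\le Q\le C,\qquad \limsup_{N\to\infty}N^{q/n}Q>0,\tag{10}$$

*and consequently*

$$c\,s\,|\ln s|^{-q/n-\delta}\le e^{4A}\le C\,s .\tag{11}$$

We call a solution *kinetic* if $Q$ has a finite positive limit $Q_\infty$. Then $e^{4A}\simeq4Q_\infty s$, as for free massless scalars. For $q=0$, almost every solution in Result 2 is kinetic, however steep the potential.

The logarithm in (11) is really present. Take flat field space and

$$V=-6\exp\Big(\lambda\sqrt{1+|\phi|^2}\Big),\qquad \lambda>\lambda_c=\frac4{\sqrt3}.\tag{12}$$

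The constraint gives $\lambda|\phi|\le2\ln H$ and $|p|\le\sqrt{12}\,H$. From (1) we have

$$(e^{4A}H)'=\tfrac23e^{4A}V,\qquad (e^{4A}p)'=e^{4A}\nabla V .$$

The quantity $I=e^{4A}(3H\ln H-\phi\cdot p)$ therefore satisfies

$$I'=e^{4A}(2V\ln H-\phi\cdot\nabla V)\le e^{4A}|V|\,(\lambda|\phi|-2\ln H)\le0 .$$

On the other hand, $I\ge3(1-\lambda_c/\lambda)\,Q\ln H$, and $Q\ln H=4NQ+Q\ln Q\ge4NQ-1/e$. So *every* solution of (12) obeys

$$Q\le C/N .\tag{13}$$

Here $q/n=1$, so this exponent cannot be lowered in (10) or (11). The quantity $NQ$ is the analogue of Misner's adiabatic invariant for the mixmaster universe [12].

### 3.3 Potential below the critical slope

We return to any finite $\sigma$, allow either sign of $V$, and assume

$$|V|\le C_Ve^{\lambda\rho},\qquad \lambda\ge0,\qquad \tfrac34\lambda^2<\beta_* .\tag{14}$$

Fix $\beta$ with $\frac34\lambda^2<\beta<\beta_*$, and let $L=\ln(H/H_0)$. Whenever $L\ge\beta N$, equations (4) and (5) give

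$$|\dot L-4|\le Be^{-\gamma L},\qquad \gamma=2-\lambda\sqrt{3/\beta}>0,\qquad B=\frac{2C_Ve^{\lambda\rho(0)}}{3H_0^2}.$$

Suppose that at some time within the domain of the solution

$$L>\beta N\quad\text{and}\quad Be^{-\gamma L}<4-\beta .\tag{15}$$

Then $\beta<\dot L<8$, so both inequalities persist and the solution exists for all $N$. Moreover $|\dot Q/Q|\le Be^{-\gamma\beta N}$ is integrable, so the solution is kinetic.

Meeting (15) at some time is an open condition on the data. Every kinetic solution meets it, because $\beta<4$. By Result 1, so does almost every solution.

**Result 3.** *Under (14), the kinetic solutions form an open dense subset of $\mathcal P$ of full measure.*

For $\sigma=0$ the condition is $\lambda<\lambda_c$, and (13) shows that this threshold is optimal.

### 3.4 Size of the hierarchy

The graviton modes obey $\partial_z(e^{3A}\partial_z\psi)+M^2e^{3A}\psi=0$, where $dz=e^{-A}dy$. We impose Neumann conditions at the branes and the natural boundary condition at a singularity. Let $z_*=\int_0^\infty e^NdN/H$ be the conformal length of the uncut solution. A TeV brane may be placed anywhere in it.

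If $\psi(0)=0$ and $\ell\le z_*$, then

$$\int_0^\ell\psi^2dz\le(2z_*/\pi)^2\int_0^\ell(\partial_z\psi)^2dz .$$

The decreasing weight $e^{3A}$ is a positive superposition of indicator functions of intervals $[0,\ell]$, so the inequality also holds with this weight. By the min-max principle, the bottom $M_1$ of the spectrum apart from the zero mode obeys

$$M_1\ge\frac{\pi}{2z_*}.\tag{16}$$

Assume (8) and fix $N_0\ge1$. If a solution in $K$ has $H(N_0+j)>ke^{2j}$ for all integers $j\ge1$, then

$$kz_*\le e^{N_0+1}\sum_{j\ge0}e^{-j}<5e^{N_0}.$$

By (6), the remaining data have measure at most

$$Ck^n\sum_{j\ge1}e^{-4nN_0-2nj}\big(1+r_0+j\sqrt{12N_0}\big)^q\le C'k^ne^{-4nN_0}N_0^{q/2}.$$

We now choose $5e^{N_0}=\pi k/(2M)$ and use (16).

**Result 4.** *Assume (8) and let $M\le k/10$. The data in $K$ for which $M_1\le M$, without a TeV brane or for some position of it, have measure at most*

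$$Ck^n\,(M/k)^{4n}\,\big[\ln(k/M)\big]^{q/2}.\tag{17}$$

*The constant depends only on $n$, $r_0$ and the constants in (8).*

The RS potential $V=-6k^2$ attains the power $4n$. There $|p|=|p(0)|e^{4N}$, so the data with $|p(0)|\le ke^{-4N_1}$ keep $k\le H\le k\sqrt{13/12}$ up to $N_1$. Two disjoint trial functions in the last e-fold then give $M_1\le Cke^{-N_1}$. No potential makes a large hierarchy more common than RS does, beyond a constant and a logarithm.

## 4 Conformal transformation

We apply these results to the bulk action

$$\int d^5x\sqrt{-g}\Big\{\tfrac12f(\phi)R-\tfrac12|\partial\phi|^2-\mathcal V(\phi)\Big\},\qquad\phi\in\mathbb R^n,$$

on a component of the region $f>0$. The rescaling $g\to f^{2/3}g$ leads to the Einstein frame [13], with

$$G_{ab}=\frac{\delta_{ab}}f+\frac43\frac{\partial_af\,\partial_bf}{f^2},\qquad V=f^{-5/3}\mathcal V .\tag{18}$$

(Ref. [4] has $8/3$ in place of $4/3$. As a check on (18), the conformal coupling $f=1-\frac3{16}\phi^2$ gives $G=1/f^2$.)

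Along any path, $|d\ln f|$ is at most $\sqrt3/2$ times the line element of $G$, and $|d\phi|$ is at most $\sqrt f$ times it. Hence

$$f^{\pm1}\le Ce^{\sqrt3\rho/2},\qquad|\phi|\le Ce^{\sqrt3\rho/4}.\tag{19}$$

In particular, $G$ is complete for every $f$. Its volume density is $f^{-n/2}(1+\frac43|\partial f|^2/f)^{1/2}$, so (19) gives $\sigma<\infty$ for every polynomial $f$. Result 1 then holds for every $\mathcal V$. For a single scalar, (8) holds with $q=1$ whatever $f$ is.

A kinetic solution has $\rho\le\sqrt{12}\,N+C$ by (5), so $f^{-1/3}\le Ce^N$. Its length $\int f^{-1/3}dN/H$ in the original frame is therefore also finite. The conformal length and the KK masses do not depend on the frame.

### 4.1 $\phi R$ correction of any size

Let $f=1+\varepsilon|\phi|^2$, and let $\mathcal V$ be any polynomial of degree at most eight. This contains the massive scalar model of [2,4]. The metric is $G=d\rho^2+b^2d\Omega_{n-1}^2$ with $b=|\phi|/\sqrt f$. There are three cases.

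- For $\varepsilon>0$, $b$ is bounded, so $q=1$. Since $|V|\le Cf^{7/3}$, (19) gives $\lambda=7/(2\sqrt3)<\lambda_c$.
- For $\varepsilon=0$, we have $q=n$, and $\lambda$ can be taken arbitrarily small.
- For $\varepsilon<0$, both $\phi$ and $\mathcal V$ are bounded. Then (19) gives $\lambda=5/(2\sqrt3)$ and $\sigma\le(n-1)\sqrt3/4$. With $\beta=\frac34\lambda^2=\frac{25}{16}$,
$$n\beta+\sigma\sqrt{3\beta}\le\tfrac{25}{16}n+\tfrac{15}{16}(n-1)<4n .$$

So (14) holds in each case. *For every $\varepsilon$ and every $n$, the solutions with $e^{A}\sim s^{1/4}$ are open, dense and of full measure.* The generic law is the same for all values of the correction, small or large.

### 4.2 Brans-Dicke theory

For one scalar with $f=\varepsilon\phi^2$ and $\varepsilon>0$, the canonical field is $\Phi=\alpha\ln\phi$, where $\alpha^2=\varepsilon^{-1}+\frac{16}3$. A negative constant $\mathcal V$ gives $V\propto-e^{-\lambda\Phi}$ with $\lambda=10/(3\alpha)$. The exponential superpotential used in [4] yields

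$$e^A\propto s^{1/\beta},\qquad \beta=\tfrac34\lambda^2=\frac{25\varepsilon}{3+16\varepsilon}<\frac{25}{16}.$$

By Result 3 this power law, like the exponential law of RS, lies in a closed null set.

The conclusion is not special to this model. For one scalar and *any* $f$, the condition $|\mathcal V|\le C(1+f)^4$ together with (19) gives (14) with $\lambda=7/(2\sqrt3)$.

### 4.3 Tuning of the tension

For a given brane potential, (2) selects a lower-dimensional set of data, which could lie inside a null set. With one scalar this needs tuning. Shift the tension in the original frame by $T$, so that $V_b=V_0+Tw$ with $w=f^{-4/3}$. Equations (1) and (2) require

$$\tfrac18(\partial_\Phi V_b)^2-\tfrac16V_b^2=V .$$

This is a quadratic equation for $T$. Its leading coefficient is nonzero, because $|\partial_\Phi\ln f|<\sqrt3/2$. Its solutions therefore lie on countably many smooth graphs $T(\Phi)$: the simple roots by the implicit function theorem, and the double roots on the zero set of the $T$ derivative. Each graph defines a curve in phase space through $p=\frac12\partial_\Phi V_b$.

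The isolated solutions on a graph are countable. At any other solution with positive tension, differentiating $6H=V_b$ along the graph gives

$$6\,dH-2p\,d\Phi=w\,dT .$$

The one-form on the left annihilates the flow (3) and vanishes at its fixed points. So the curve is transverse to the flow wherever $dT/d\Phi\ne0$.

The data which violate Results 1–3 form a flow-invariant null set. By Fubini's theorem in a flow box, this set meets the transverse part of the curve in a null set, whose image under $T$ is null. The values of $T$ at $dT/d\Phi=0$ are null by Sard's theorem.

Thus, *for one scalar and almost every $T$, every flat solution with positive tension obeys Results 1 and 2, and is kinetic if (14) holds.* This extends the no-go statement of [5]: every power law $s^{1/\beta}$ with $\beta<4$ needs tuning as well.

## 5 Randall-Sundrum vs. Inflation

Moving away from the brane corresponds to following a flat universe with potential $U$ back in time. With $N=-\ln a$ and $3H^2=\frac12|p|^2+U$, the flow has the form (3), with $12H$ replaced by $6H$ and $4p$ by $3p$. Equation (4) becomes

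$$|\dot\phi|^2=2\frac{\dot H}{H},\qquad \frac{d\ln(a^3H)}{dN}=-\frac{U}{H^2}.$$

Sections 2 and 3 used nothing else about the dynamics. The right side of (6) becomes $C(he^{-3N})^n\,v\big(r_0+\sqrt{2N\ln(h/k)}\big)$, and the same steps give the following statements.

- For every $U$ and finite $\sigma$, almost every universe begins at a curvature singularity at finite proper time. The exponent solves $n\beta_*+\sigma\sqrt{2\beta_*}=3n$.
- If (8) holds and $U$ is bounded from below, almost every universe has
$$\int_0^N\frac{|U|}{H^2}\,dN\le\frac qn\ln N+O(\ln\ln N).$$
The potential then matters during only $O(\ln N)$ of the $N$ e-folds towards the singularity. This form of kinetic dominance needs none of the asymptotic or monotonicity assumptions of [7,8].
- If $|U|\le Ce^{\lambda\rho}$ with $\frac12\lambda^2<\beta_*$, the universes with $a\sim t^{1/3}$ are open, dense and of full measure.
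- Under (8), the data in $K$ with comoving horizon above $\zeta/k$ have measure at most $Ck^n\zeta^{-3n}(\ln\zeta)^{q/2}$ for large $\zeta$. This is a potential-independent, many-field counterpart of the $e^{-3N}$ suppression of Gibbons and Turok [10].

Our results also bear on which singularities are admissible. Gubser [14] requires $V$ to be bounded from above in the solution. Kim [15] requires $\int e^{4A}V\,dy$ to be finite, and conjectured that the two criteria are equivalent. From (1),

$$\int_0^ye^{4A}V\,dy=\tfrac32(Q-H_0)>-\tfrac32H_0 .$$

If $V\le V_+$ with $V_+\ge0$ and the singularity is at a finite $y_c$, then $|V|\le2V_+-V$ gives

$$\int_0^{y_c} e^{4A}|V|\,dy\le2V_+y_c+\tfrac32H_0 .$$

So Gubser's criterion always implies Kim's.

The converse is false. Take one minimally coupled scalar with $V=-6k^2+\frac12m^2\phi^2$ and $m^2>0$. By Section 3.3, almost every solution is kinetic with $V/H^2\to0$. The integral is then finite, while $|\dot\phi|\to\sqrt{12}$ drives $V$ to $+\infty$.

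## 6 Conclusion

We have found the generic warp factor of a flat brane world in generalized gravity. For every polynomial $f$ and every potential, almost every solution is singular at finite distance. For polynomial volume growth and a potential bounded from above, the warp factor is $s^{1/4}$ up to a sharp logarithm. In the model of [4] the pure $s^{1/4}$ law holds for a $\phi R$ correction of any size, and the exponential and Brans-Dicke hierarchies belong to a null set.

This does not conflict with the stability of RS I, where the conditions at the TeV brane select the solution. Result 4 shows how precise that selection must be: a hierarchy of $10^{-16}$ confines the Planck brane data to a set of measure about $10^{-64n}$, for any potential.

We have not shown that $\beta_*$ is optimal when $\sigma>0$, and we have not treated field spaces of faster than exponential growth. For $n\ge2$, our statements concern phase space and make no claim about a fixed brane potential.
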